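\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Zp}{\mathbb Z_{\geq 0}}
\newcommand{\Gr}{\operatorname{Gr}\text{-}}
\newcommand{\SSE}{\sim_{\mathrm{SSE}}}
\newcommand{\Kgr}{K_0^{\mathrm{gr}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}

\begin{document}

\title[Graded Morita equivalence via Krull--Schmidt]
{Graded Morita equivalence of Leavitt path algebras \\
via the Krull--Schmidt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilich and Dor-On proved that the Leavitt path algebras of two finite
essential adjacency matrices over a field are graded Morita equivalent
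exactly when the matrices are strong shift equivalent. We give a short proof
which works directly with the equivalence of module categories. Isomorphisms
between the standard projective modules of the two algebras, taken up to
scalar row and column operations, form a free commutative monoid. The
Cuntz--Krieger relations of the two graphs define two commuting endomorphisms
of this monoid, and their matrices give the strong shift equivalence. No
reduction to a graded isomorphism is needed, the equivalence need not be
linear, and the graphs may have sources.
\end{abstract}

\maketitle

\section{Introduction}

A finite square matrix $A$ over $\Zp$ determines a directed graph $G_A$, and
through it both a shift of finite type and, for each field $k$, a
$\mathbb Z$-graded algebra $L_k(G_A)$. The latter is the Leavitt path algebra
of Abrams and Aranda Pino \cite{AA} and of Ara, Moreno and Pardo \cite{AMP}.
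This paper concerns how much of the dynamics is retained by the graded
modules of the algebra.

On the dynamical side, Williams \cite{Williams} classified shifts of finite
type up to conjugacy by \emph{strong shift equivalence}. This is the smallest
equivalence relation $\SSE$ on square matrices such that $RS\SSE SR$ for all
rectangular matrices $R,S$ over $\Zp$ of compatible sizes. He also considered
\emph{shift equivalence}, which asks only for an integer $\ell\geq1$ and one
pair of such matrices with
\[
 AR=RB,\qquad BS=SA,\qquad RS=A^\ell,\qquad SR=B^\ell .
\]
Kim and Roush \cite{KimRoush} showed that the second relation is strictly
weaker, even for primitive matrices.

On the algebraic side, Hazrat conjectured that Leavitt path algebras are
classified by their ordered graded Grothendieck groups
\cite{HazratClassification,HazratDynamics}. For \emph{essential} matrices,
those with neither a zero row nor a zero column, the Morita form of the
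conjecture says that graded Morita equivalence amounts to shift equivalence.
Weaker forms of the classification were established by Ara and Pardo
\cite{AraPardo} and by Arnone \cite{Arnone}, and shift equivalences with
additional compatibility data were lifted to the algebras in
\cite{ARTRecasting,BDHR}. Bilich and Dor-On then disproved the conjecture by
means of the following theorem, which they state for essential matrices
\cite[Theorem~1]{BD}.

\begin{theoremintro}\label{thm:main}
Let $k$ be a field, and let $A$ and $B$ be finite square matrices over $\Zp$
without zero rows. Then $A\SSE B$ if and only if there is a graded Morita
equivalence between $L_k(G_A)$ and $L_k(G_B)$.
\end{theoremintro}

Our purpose is to give a simpler proof of this theorem. The hard direction is
the construction of a strong shift equivalence, and the only earlier proof we
know is the one in \cite{BD}. It has two stages. The first treats a graded
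$k$-algebra isomorphism. It intersects the standard filtrations of the
degree-zero algebras, enlarges the intersections to interlacing chains of
finite-dimensional algebras, matches their simple modules through full
corners, and computes Jordan--H\"older multiplicities. The second stage
reduces a graded Morita equivalence to such an isomorphism. It uses the
homogeneous Morita theorem of Abrams, Ruiz and Tomforde \cite{ARTMorita}, a
computation of centers to restore $k$-linearity, the graded uniqueness
theorem to recognize a corner as the algebra of an auxiliary graph, and an
extension of the first stage to graphs with sources.

We dispense with the second stage, and replace the chains of algebras in the
first by one monoid. To see the idea, suppose for a moment that the two
graded algebras are identified. Consider invertible rectangular matrices over
this algebra whose entries have a common degree, whose columns are labelled
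by vertices of $G_A$, and whose rows are labelled by vertices of $G_B$. Up to
scalar row and column operations, such a matrix is a block sum of
indecomposable ones in only one way, by the Krull--Schmidt theorem. Their
classes therefore form a free commutative monoid $\cN$. Let $a$ replace each
column $c$ by the columns $ce$, where $e$ runs over the edges of $G_A$
leaving its label. Let $b$ replace each row $c$ by the rows $e^*c$, where now
$e$ runs over the edges of $G_B$ leaving its label. Since one operation
multiplies on the right and the other on the left,
\[
 ab=ba .
\]
We find one finite set of basis elements of $\cN$ on which $ab$ acts as $A$,
and another on which it acts as $B$. Repeated application of $a$ leads from
the first set to the second, and at each step the identity $ab=ba$ becomes a
move from $RS$ to $SR$. All of this can be phrased in terms of maps between
projective modules, so it applies equally well to an arbitrary graded Morita
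equivalence. Apart from elementary facts about Leavitt path algebras and
module categories, the only result we quote in the proof is the
Krull--Schmidt theorem.

We owe to \cite{BD} the plan of refining along one graph a step at a time
while the other is held fixed, and of obtaining nonnegative integer matrices
from a uniqueness theorem for multiplicities. Indeed, the endomorphism rings
of our invertible matrices are analogues of the intersection algebras used
there, although we never have to compare these rings with one another.
Stepwise refinement goes back to Williams \cite{Williams}, and other criteria
which promote a shift equivalence to a strong one, in terms of bijections of
paths, are given in \cite{CDE,BDR}. Our contribution is the monoid $\cN$ with
its two commuting endomorphisms, and the direct argument it allows.

Section~\ref{sec:prelim} fixes notation, describes the graded projective
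modules, and gives a criterion for strong shift equivalence.
Section~\ref{sec:links} constructs $\cN$ and proves the hard direction of
Theorem~\ref{thm:main}. Section~\ref{sec:converse} supplies a proof of the
known converse, and Section~\ref{sec:conjecture} recalls the consequence for
Hazrat's conjecture.

\vspace{6pt}

\textbf{AI disclosure statement.} The arguments and the text of this paper
were produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a square matrix over $\Zp$ without zero rows, indexed by a finite
set $V_A$. The graph $G_A$ has vertex set $V_A$ and has $A_{vw}$ edges $e$
with source $s(e)=v$ and range $r(e)=w$. The unital $k$-algebra $L=L_k(G_A)$
is presented by orthogonal idempotents $v\in V_A$ with sum $1$ and, for each
edge, elements $e=s(e)\,e\,r(e)$ and $e^*=r(e)\,e^*s(e)$, subject to the
Cuntz--Krieger relations
\[
 e^*e'=\delta_{e,e'}\,r(e),\qquad \sum_{s(e)=v}ee^*=v .
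\]
It is graded by giving $v,e,e^*$ the degrees $0,1,-1$. We use two basic facts
from \cite[Chapter~1]{AAMS}: the vertices are nonzero in $L$, and $L_0$ is
spanned by the elements $\alpha\beta^*$ where $\alpha,\beta$ are paths of
equal length.

We write $\Gr L$ for the category of graded right $L$-modules with
degree-preserving homomorphisms. The suspension $N(d)$ is given by
$N(d)_n=N_{n+d}$, and a \emph{map of degree $d$} from $M$ to $N$ is a
morphism $M\to N(d)$. A \emph{graded Morita equivalence} is an equivalence
$F$ between two such categories which commutes with the suspension functor.
Like any equivalence of these categories, $F$ is additive, and it preserves
and reflects finitely generated projective objects. Since it commutes with
suspension, it induces bijections on maps of each degree, compatibly with
composition. This remains true if $F$ commutes with suspension only up to a
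natural isomorphism, whose iterates then identify $F(N(d))$ with $F(N)(d)$.
We do not assume that $F$ is $k$-linear.

A \emph{list} in $V_A$ is a finite, possibly empty, family
$X=(v_i)_{i\in I}$ of vertices. Its \emph{type} is the row vector
$[X]\in\Zp^{V_A}$ which counts the occurrences of each vertex. Put
\[
 P(X)=\bigoplus_{i\in I}v_iL .
\]
For a second list $X'=(v'_j)$, a map $f:P(X)\to P(X')$ of degree $d$ is left
multiplication by a matrix with entries $f_{ji}\in v'_jL_dv_i$. We call $f$
\emph{scalar} if $f_{ji}\in k\,v'_jv_i$ for all $i,j$. A scalar map is thus a
family of matrices over $k$, one for each vertex. In particular, a scalar
isomorphism has a scalar inverse and forces $[X]=[X']$. Moreover, by linear
algebra, each scalar endomorphism of $P(X)$ is conjugate by a scalar
automorphism to a scalar map in \emph{Fitting form}
\begin{equation}\label{eq:fitting}
 f_0\oplus f_1\ \text{ on }\ P(X_0)\oplus P(X_1),\qquad
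 X=X_0\sqcup X_1,\quad f_0\text{ nilpotent},\quad f_1\text{ invertible}.
\end{equation}

Let $XA$ be the list indexed by the pairs $(i,e)$ with $s(e)=v_i$, whose
entry at $(i,e)$ is $r(e)$. Then $[XA]=[X]A$. Sending the summand $(i,e)$ to
the summand $i$ by left multiplication by $e$ defines a map of degree one
\[
 \theta:P(XA)\longrightarrow P(X).
\]
The Cuntz--Krieger relations say that $\theta$ is an isomorphism, whose
inverse has the entries $e^*$. We write $\theta^n:P(XA^n)\to P(X)$ for the
composite of $n$ such maps, and $\theta^{-n}$ for its inverse. The next lemma
is a matrix form of familiar facts about $L_0$ and graded projective modules
(compare \cite{HazratClassification,SmithCategory}).

\begin{lem}\label{lem:scalar}
Let $f:P(X)\to P(X')$ be a map of degree zero.
\begin{enumerate}
\item If $f$ is scalar, then so is $\theta^{-1}f\theta$.
\item In any case, $\theta^{-n}f\theta^n$ is scalar for all large $n$.
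\item Every finitely generated projective object $M$ of $\Gr L$ admits an
isomorphism, of some degree, onto a module of the form $P(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The entries of $\theta^{-n}f\theta^n$ are $\mu^*f_{ji}\nu$, where $\mu$ and
$\nu$ are paths of length $n$ starting at $v'_j$ and $v_i$. If
$|\alpha|=|\beta|\leq n$, then $\mu^*\alpha\beta^*\nu$ vanishes unless
$\mu=\alpha\gamma$ and $\nu=\beta\gamma$ for one path $\gamma$, and in that
case it equals the vertex $r(\mu)=r(\nu)$. This proves (2), and the case
$|\alpha|=|\beta|=0$ proves (1).

For (3), after suspending $M$ we may assume that it is a direct summand of a
finite sum of modules $L(n)$ with $n\geq0$. If $X$ lists each vertex once,
then $L=P(X)$, and $\theta^n$ identifies $P(XA^n)$ with $L(n)$. So $M$ is
isomorphic to the image of a degree-zero idempotent on some $P(X')$. By (2),
conjugation by a power of $\theta$ makes this idempotent scalar. Its Fitting
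form \eqref{eq:fitting} is then $0\oplus\id$, whose image is $P(X_1)$.
\end{proof}

We use the Krull--Schmidt theorem in the following form
\cite[Theorem~4.2]{Krause}: in an additive category, any two decompositions
of an object as a finite direct sum of objects with local endomorphism rings
have the same summands, up to isomorphism and order. Recall also that a
nonzero ring in which every element is nilpotent or invertible is local
\cite[\S19]{Lam}.

Finally, we give our criterion for strong shift equivalence. Let $\cN$ be a
free commutative monoid, possibly of infinite rank. A basis element
\emph{occurs} in $t\in\cN$ if its coefficient in $t$ is positive.
Endomorphisms of $\cN$ act entrywise on finite columns of elements of $\cN$,
and this action commutes with left multiplication by matrices over $\Zp$.

\begin{lem}\label{lem:criterion}
Let $a,b$ be commuting endomorphisms of $\cN$. Let $p=(p_v)_{v\in V_A}$ and
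$q=(q_w)_{w\in V_B}$ be columns, each consisting of distinct basis elements.
Suppose that
\begin{equation}\label{eq:criterion}
 ab\,p=Ap,\qquad ab\,q=Bq,\qquad a^\ell p=Rq,\qquad b^\ell q=Sp
\end{equation}
for some $\ell\geq1$ and matrices $A,B,R,S$ over $\Zp$. Then $A\SSE B$.
\end{lem}

\begin{proof}
For $0\leq j\leq\ell$, let $z_j$ be a column containing, once each, the
finitely many basis elements that occur in an entry of $a^jp$ or of
$b^{\ell-j}q$. By the last two equations in \eqref{eq:criterion}, we may take
$z_0=p$ and $z_\ell=q$. By the first two, for $j<\ell$ we have
\begin{align*}
 a(a^jp)&=a^{j+1}p, & a(b^{\ell-j}q)&=B\,b^{\ell-j-1}q,\\
 b(a^{j+1}p)&=A\,a^jp, & b(b^{\ell-j-1}q)&=b^{\ell-j}q .
\end{align*}
If a basis element $c$ occurs in $t$, then everything occurring in $ac$
occurs in $at$, because all coefficients are nonnegative. The same holds for
$b$. Hence there are matrices $R_j,S_j$ over $\Zp$ with $az_j=R_jz_{j+1}$ and
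$bz_{j+1}=S_jz_j$, and therefore
\[
 ba\,z_j=R_jS_j\,z_j,\qquad ab\,z_{j+1}=S_jR_j\,z_{j+1}.
\]
Since $ab=ba$, comparison of coefficients gives $A=R_0S_0$, then
$S_{j-1}R_{j-1}=R_jS_j$ for $0<j<\ell$, and finally
$S_{\ell-1}R_{\ell-1}=B$.
\end{proof}

\section{Strong shift equivalence from graded Morita equivalence}
\label{sec:links}

Let $A$ and $B$ have no zero rows, let $k$ and $k'$ be fields, and fix a
graded Morita equivalence
\[
 F:\Gr L_k(G_A)\longrightarrow\Gr L_{k'}(G_B).
\]
For a list $Y=(w_j)$ in $V_B$, write $Q(Y)=\bigoplus_jw_jL_{k'}(G_B)$. We use
the letter $\theta$ for both graphs. Scalar maps have coefficients in $k$ on
the modules $P(X)$, and in $k'$ on the modules $Q(Y)$.

A \emph{link of degree $d$} is a triple $t=(X,Y,u)$, where $X$ is a list in
$V_A$, $Y$ is a list in $V_B$, and
\[
 u:FP(X)\longrightarrow Q(Y)
\]
is an isomorphism of degree $d$. A morphism from $t$ to a link $(X',Y',u')$
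of the same degree is a pair of scalar maps $f:P(X)\to P(X')$ and
$g:Q(Y)\to Q(Y')$ with $u'F(f)=gu$. The links of degree $d$ form an additive
category, with direct sum $(X\sqcup X',Y\sqcup Y',u\oplus u')$. Let $\cN_d$
be its monoid of isomorphism classes. The \emph{left type} $\lambda(t)=[X]$
and the \emph{right type} $\rho(t)=[Y]$ are well defined and additive on
$\cN_d$.

\begin{lem}\label{lem:free}
The commutative monoid $\cN_d$ is free on the classes of indecomposable
links. A link in which $X$ or $Y$ has exactly one entry is indecomposable.
\end{lem}

\begin{proof}
Since $u$ is an isomorphism and vertices are nonzero, both lists of a nonzero
link are nonempty. This gives the second assertion. It also shows, by
induction on the length of $X$, that every link is a finite direct sum of
indecomposable ones. By the Krull--Schmidt theorem, it remains to show that
each endomorphism $(f,g)$ of an indecomposable link $t=(X,Y,u)$ is nilpotent
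or invertible.

Replacing $t$ by an isomorphic link, we may assume that $f=f_0\oplus f_1$ and
$g=g_0\oplus g_1$ are in Fitting form \eqref{eq:fitting}. The blocks
$u_{ij}:FP(X_j)\to Q(Y_i)$ of $u$ satisfy
\[
 u_{ij}F(f_j^n)=g_i^n\,u_{ij}\qquad(n\geq1).
\]
If $i\neq j$ and $n$ is large, then one of $f_j^n$ and $g_i^n$ is zero and
the other is invertible, so $u_{ij}=0$. Thus
$t=(X_0,Y_0,u_{00})\oplus(X_1,Y_1,u_{11})$. One of the two summands is zero,
so $(f,g)$ is nilpotent or invertible.
\end{proof}

It follows that $\cN=\bigoplus_{d\in\mathbb Z}\cN_d$ is a free commutative
monoid. Define
\[
 a(X,Y,u)=\bigl(XA,\,Y,\,uF(\theta)\bigr),\qquad
 b(X,Y,u)=\bigl(X,\,YB,\,\theta^{-1}u\bigr).
\]
By Lemma~\ref{lem:scalar}(1) these are additive functors, which send a
morphism $(f,g)$ to $(\theta^{-1}f\theta,g)$ and to $(f,\theta^{-1}g\theta)$
respectively. So they induce endomorphisms of $\cN$. These commute, because
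both composites send $(X,Y,u)$ to $(XA,YB,\theta^{-1}uF(\theta))$. The map
$a$ raises the degree by one, the map $b$ lowers it by one, and
\begin{equation}\label{eq:types}
 \lambda(at)=\lambda(t)A,\qquad \rho(at)=\rho(t),\qquad
 \lambda(bt)=\lambda(t),\qquad \rho(bt)=\rho(t)B .
\end{equation}

\begin{lem}\label{lem:eventual}
Let $t,t'\in\cN_d$.
\begin{enumerate}
\item If $\lambda(t)=\lambda(t')$, then $b^nt=b^nt'$ for all large $n$.
\item If $\rho(t)=\rho(t')$, then $a^nt=a^nt'$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $t$ and $t'$ by $(X,Y,u)$ and $(X',Y',u')$. In (1) we may assume
that $X=X'$, since reindexing a list is a scalar isomorphism. The isomorphism
$g=u'u^{-1}$ has degree zero. By Lemma~\ref{lem:scalar}(2), the map
$\theta^{-n}g\theta^n$ is scalar for large $n$, and then
$(\id,\theta^{-n}g\theta^n)$ is an isomorphism from $b^nt$ to $b^nt'$.

In (2) we may likewise assume that $Y=Y'$. Then $(u')^{-1}u=F(f)$ for a
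degree-zero isomorphism $f:P(X)\to P(X')$, and for large $n$ the pair
$(\theta^{-n}f\theta^n,\id)$ is an isomorphism from $a^nt$ to $a^nt'$.
\end{proof}

\begin{thm}\label{thm:necessity}
Let $A$ and $B$ be finite square matrices over $\Zp$ without zero rows, and
let $k,k'$ be fields. If $L_k(G_A)$ and $L_{k'}(G_B)$ are graded Morita
equivalent, then $A\SSE B$.
\end{thm}

\begin{proof}
Regard a vertex as a list with one entry. For $v\in V_A$,
Lemma~\ref{lem:scalar}(3) applied to $FP(v)$ gives a link $p_v$ whose first
list is $v$. For $w\in V_B$, the same lemma applied to a module $M$ with
$F(M)\cong Q(w)$ gives a link $q_w$ whose second list is $w$. Applying powers
of $b$ to the $p_v$ and powers of $a$ to the $q_w$, we arrange that
$p_v\in\cN_{-m}$ and $q_w\in\cN_m$ for a single $m\geq1$. Let $p$ and $q$ be
the resulting columns, let $R$ be the matrix with rows $\rho(p_v)$, and let
$S$ be the matrix with rows $\lambda(q_w)$.

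By \eqref{eq:types}, corresponding entries of $ab\,p$ and $Ap$ have the same
degree and the same left type, and so do those of $b^{2m}q$ and $Sp$.
Similarly, corresponding entries of $ab\,q$ and $Bq$ have the same degree and
the same right type, and so do those of $a^{2m}p$ and $Rq$. Choose one $n$
for which Lemma~\ref{lem:eventual} applies to all of these finitely many
pairs, and put $\bar p=b^np$ and $\bar q=a^nq$. We obtain
\[
 ab\,\bar p=A\bar p,\qquad b^{2m+n}q=S\bar p,\qquad
 ab\,\bar q=B\bar q,\qquad a^{2m+n}p=R\bar q .
\]
With $\ell=2m+2n$, it follows that
\[
 a^\ell\bar p=(ab)^na^{2m+n}p=RB^n\,\bar q,\qquad
 b^\ell\bar q=(ab)^nb^{2m+n}q=SA^n\,\bar p .
\]
The first list of $\bar p_v$ is still $v$, and the second list of $\bar q_w$
is still $w$. By Lemma~\ref{lem:free}, each of $\bar p$ and $\bar q$
therefore consists of distinct basis elements of $\cN$.
Lemma~\ref{lem:criterion} now gives $A\SSE B$.
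\end{proof}

\section{Graded Morita equivalence from strong shift equivalence}
\label{sec:converse}

The remaining direction is known, and \cite{BD} quotes it from
\cite[Proposition~15(2)]{HazratDynamics}. We include a proof for
completeness. It combines the description of modules as quiver
representations \cite{KocOzaydin} with the idea of Smith \cite{SmithShift} of
turning the factors $R$ and $S$ into functors.

\begin{prp}\label{prop:sufficiency}
Let $A$ and $B$ be finite square matrices over $\Zp$ without zero rows, and
let $k$ be a field. If $A\SSE B$, then $L_k(G_A)$ and $L_k(G_B)$ are graded
Morita equivalent.
\end{prp}

\begin{proof}
A rectangular matrix $R$ over $\Zp$ acts as a functor on families $U=(U_w)$
of $k$-vector spaces, by $(RU)_v=\bigoplus_wU_w^{\oplus R_{vw}}$. Up to
natural isomorphism, products of matrices correspond to composites of
functors. For any square matrix $C$ over $\Zp$, let $\cS(C)$ be the category
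of sequences $(U_n,\xi_n)_{n\in\mathbb Z}$ of families $U_n$ and isomorphisms
$\xi_n:U_n\to CU_{n+1}$. Its morphisms are the sequences of linear maps which
intertwine the $\xi_n$, and its suspension shifts the index.

A graded $L_k(G_A)$-module $M$ gives an object of $\cS(A)$ by
\[
 (U_n)_v=M_nv,\qquad \xi_n(y)=(ye)_{s(e)=v},\qquad
 \xi_n^{-1}\bigl((y_e)_e\bigr)=\sum_{s(e)=v}y_ee^* .
\]
Conversely, these formulas define a graded module from any object of
$\cS(A)$, since the Cuntz--Krieger relations state precisely that the two
displayed maps are mutually inverse. We may thus identify $\Gr L_k(G_A)$ with
$\cS(A)$, suspension included, and likewise for $B$.

It now suffices to compare $\cS(RS)$ with $\cS(SR)$, where zero rows are
allowed. Applying $S$ to every $U_n$ and $\xi_n$ gives a functor
$\cS(RS)\to\cS(SR)$, and applying $R$ gives a functor in the other direction.
Both commute with suspension. Their composite sends $(U_n,\xi_n)_n$ to
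$(RSU_n,RS\xi_n)_n$, and the maps $\xi_{n-1}$ form a natural isomorphism from
$(U_{n-1},\xi_{n-1})_n$ to this sequence. So the composite is an equivalence,
and by symmetry so is the composite in the other order. Hence both functors
are equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:sufficiency} with Theorem~\ref{thm:necessity}
for $k'=k$.
\end{proof}

\section{The graded Grothendieck group is not a complete invariant}
\label{sec:conjecture}

We close by recalling how Bilich and Dor-On apply the theorem.

\begin{cor}[{\cite[Corollary~5.1]{BD}}]
Over any field $k$, the ordered $\mathbb Z[x,x^{-1}]$-module
$\Kgr(L_k(G_A))$ does not determine $L_k(G_A)$ up to graded Morita
equivalence, even among primitive matrices $A$.
\end{cor}

\begin{proof}
Take the primitive matrices $A,B$ of \cite[Section~7]{KimRoush}, for which
shift equivalence holds and strong shift equivalence fails. Shift equivalent
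essential matrices have isomorphic ordered modules $\Kgr$
\cite{HazratDynamics}, while Theorem~\ref{thm:main} excludes a graded Morita
equivalence.
\end{proof}

The counterexample to the pointed conjecture in \cite[Section~5]{BD} is
derived from the statement of Theorem~\ref{thm:main} by a separate
in-splitting construction, which applies here without change.

\begin{thebibliography}{99}

\bibitem{AAMS} G.~Abrams, P.~Ara and M.~Siles Molina,
\emph{Leavitt Path Algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{AA} G.~Abrams and G.~Aranda Pino,
\emph{The Leavitt path algebra of a graph}, J. Algebra 293 (2005), 319--334.

\bibitem{ARTMorita} G.~Abrams, E.~Ruiz and M.~Tomforde,
\emph{Morita equivalence for graded rings}, J. Algebra 617 (2023), 79--112.

\bibitem{ARTRecasting} G.~Abrams, E.~Ruiz and M.~Tomforde,
\emph{Recasting the Hazrat conjecture: relating shift equivalence to graded
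Morita equivalence}, arXiv:2311.02896.

\bibitem{AMP} P.~Ara, M.~A.~Moreno and E.~Pardo,
\emph{Nonstable $K$-theory for graph algebras},
Algebr. Represent. Theory 10 (2007), 157--178.

\bibitem{AraPardo} P.~Ara and E.~Pardo,
\emph{Towards a $K$-theoretic characterization of graded isomorphisms between
Leavitt path algebras}, arXiv:1210.3127.

\bibitem{Arnone} G.~Arnone,
\emph{Graded homotopy classification of Leavitt path algebras over finite
primitive graphs}, Rev. Mat. Iberoam. 41 (2025), 913--952.

\bibitem{BD} B.~Bilich and A.~Dor-On,
\emph{Graded classification of Leavitt path algebras in terms of strong shift
equivalence}, arXiv:2609.11834.

\bibitem{BDR} B.~Bilich, A.~Dor-On and E.~Ruiz,
\emph{Shift equivalence relations through the lens of
$C^*$-correspondences}, arXiv:2411.05598.

\bibitem{BDHR} K.~A.~Brix, A.~Dor-On, R.~Hazrat and E.~Ruiz,
\emph{Unital aligned shift equivalence and the graded classification
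conjecture for Leavitt path algebras}, arXiv:2409.03950.

\bibitem{CDE} T.~M.~Carlsen, A.~Dor-On and S.~Eilers,
\emph{Shift equivalences through the lens of Cuntz--Krieger algebras},
arXiv:2011.10320.

\bibitem{HazratClassification} R.~Hazrat,
\emph{The graded Grothendieck group and the classification of Leavitt path
algebras}, Math. Ann. 355 (2013), 273--325.

\bibitem{HazratDynamics} R.~Hazrat,
\emph{The dynamics of Leavitt path algebras},
J. Algebra 384 (2013), 242--266.

\bibitem{KimRoush} K.~H.~Kim and F.~W.~Roush,
\emph{The Williams conjecture is false for irreducible subshifts},
Ann. of Math. (2) 149 (1999), 545--558.

\bibitem{KocOzaydin} A.~Ko\c{c} and M.~\"Ozayd{\i}n,
\emph{Representations of Leavitt path algebras}, arXiv:1510.03382.

\bibitem{Krause} H.~Krause,
\emph{Krull--Schmidt categories and projective covers},
Expo. Math. 33 (2015), 535--549; arXiv:1410.2822.

\bibitem{Lam} T.~Y.~Lam,
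\emph{A First Course in Noncommutative Rings}, 2nd ed.,
Graduate Texts in Math. 131, Springer, 2001.

\bibitem{SmithCategory} S.~P.~Smith,
\emph{Category equivalences involving graded modules over path algebras of
quivers}, arXiv:1107.3511.

\bibitem{SmithShift} S.~P.~Smith,
\emph{Shift equivalence and a category equivalence involving graded modules
over path algebras of quivers}, arXiv:1108.4994.

\bibitem{Williams} R.~F.~Williams,
\emph{Classification of subshifts of finite type},
Ann. of Math. (2) 98 (1973), 120--153; errata, ibid. 99 (1974), 380--381.

\end{thebibliography}

\end{document}
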